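\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ap}{ap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Legendrian cycles and sphere theorem: a short proof]
{A short proof of the Legendrian cycle theorem and of the sphere theorem
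for $W^{2,n}$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santilli and Valentini showed that the proximal unit normal bundle of a
bounded $W^{2,n}$-domain in $\R^{n+1}$ is the carrier of a Legendrian cycle
of multiplicity one. We give a short proof, based on Minty's change of
variables and on the stability of a strict minimum under mollification.
We then prove directly their sphere theorem: such a domain is a ball if it is
connected, $H_k$ is constant and $H_1,\dots,H_{k-1}$ are non-negative.
Only classical facts on Sobolev functions and Hausdorff measure are used.
\end{abstract}

\maketitle
\tableofcontents
\noindent{\small MSC-classes 2020: 53C24, 53C65, 49Q15.}

\section{Introduction}

\subsection{Background and motivation}
When the curvatures of a hypersurface exist only almost everywhere, a rigidity
theorem can survive only if the exceptional set hides no geometry. A model
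case is the following theorem, see
\cite{Alexandrov,Ros,Korevaar}. Here $H_k$ is the normalized $k$-th elementary
symmetric function of the principal curvatures.

\begin{theorem*}[Alexandrov, Ros, Korevaar]
Balls are the only bounded connected $C^2$-domains of $\R^{n+1}$ for which one
of the functions $H_1,\dots,H_n$ is constant.
\end{theorem*}

Montiel and Ros \cite{MontielRos} proved this by sweeping out the domain with
normal segments and comparing the resulting bound on the volume with the
Minkowski formulae. Their method was carried over to sets of finite perimeter
in \cite{DelgadinoMaggi,DKS}, to sets of positive reach in \cite{HugSantilli},
and to domains bounded by graphs of $W^{2,n}$-functions by Santilli and
Valentini \cite{SV}. Valentini \cite{Valentini} builds on \cite{SV} to treat
finite unions of such graphs.

The difficulty in the class $W^{2,n}$ is that the gradient can map a null set
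onto a set of positive measure; see the example of Roskovec discussed in
\cite[Section 1.2]{SV}. One has to show that this does not happen at points
where the boundary is touched by a ball.

\subsection{Legendrian cycles and sphere theorem}
The balls touching a set $C\subseteq\R^{n+1}$ from outside are recorded by its
proximal unit normal bundle
\[
 \nor(C)=\{(p,u)\in\overline C\times\Sn:\ \dist(p+su,C)=s
 \text{ for some } s>0\}.
\]
The main theorem of \cite{SV}, which is Theorem 1 there, reads as follows.
The terminology is explained in Section~\ref{sec:background}.

\begin{thm}[cf.\ Theorem~\ref{thm:cycle}]\label{intro:cycle}
Let $\Omega\subseteq\R^{n+1}$ be a bounded $W^{2,n}$-domain. Then
$\Haus^n(\nor(\Omega))<\infty$, and there is exactly one Legendrian cycle of
the form $T=(\Haus^n\restrict\nor(\Omega))\wedge\eta$ such that, at $\Haus^n$
a.e.\ $(p,u)\in\nor(\Omega)$, the $n$-vector $\eta(p,u)$ is simple, has norm
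one, is associated with $\Tan^n(\Haus^n\restrict\nor(\Omega),(p,u))$ and
satisfies
\begin{equation}\label{eq:orientation}
 \big\langle[{\textstyle\bigwedge_n}\pi_0](\eta(p,u))\wedge u,E'\big\rangle>0 .
\end{equation}
\end{thm}

Its principal application is the sphere theorem \cite[Theorem 6.2]{SV}.

\begin{thm}[cf.\ Theorem~\ref{thm:sphere}]\label{intro:sphere}
Let $\Omega\subseteq\R^{n+1}$ be a bounded connected $W^{2,n}$-domain,
$1\le k\le n$ and $\lambda\in\R$. If $H_k=\lambda$ and
$H_1,\dots,H_{k-1}\ge0$ at $\Haus^n$ a.e.\ point of $\partial\Omega$, then
$\Omega$ is a ball.
\end{thm}

We prove both theorems without using any result of \cite{SV}. The key point is
that the part of $\nor(\Omega)$ above a null set is null. In \cite{SV} this is
obtained from an oscillation estimate of Menne \cite[Lemma B.3]{Menne} and a
covering argument of Rado--Reichelderfer type. Lemma~\ref{lem:null} below needs
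neither. We label each contact point by the slope $y$ of the touching
paraboloid, after the opening has been slightly increased. The contact point
and its normal are Lipschitz functions of $y$. Since the contact is now strict,
it persists under mollification, and so the measure of the set of labels is
bounded by the integral of a Hessian determinant.

After this lemma everything is computed on countably many $C^2$-hypersurfaces.
Thus we also do without the other main inputs of \cite{SV}: the curvature
theory of arbitrary closed sets \cite{SantilliFine}, the variational formulae
for Legendrian cycles \cite{Fu98}, and the Heintze--Karcher inequality for
closed sets with its equality case \cite[Theorem 3.20]{HugSantilli}.

Both ingredients of Lemma~\ref{lem:null} are classical. The labelling is
Minty's parametrization of a monotone set \cite{Minty,AlbertiAmbrosio}. The
mollification step is the one used for the Alexandrov--Bakelman--Pucci estimate
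\cite[Section 9.1]{GT} and for Jensen's lemma \cite[Lemma A.3]{CIL}. A link
between that estimate and null sets in normal bundles appears, in the opposite
direction, in \cite{SantilliVarifolds}. From \cite{SV} we keep three ideas:
H\"older continuity excludes horizontal normals, $\partial T=0$ follows by
smooth approximation, and $\lambda>0$ follows by iterating the Minkowski
formulae. The differential form in Corollary~\ref{cor:minkowski} comes from the
classical proof of these formulae (cf.\ \cite{Hsiung}), and
Section~\ref{sec:sphere} follows the scheme of \cite{MontielRos}.

\subsection{The ellipticity condition}
The introduction of \cite{SV} states a variant of Theorem~\ref{intro:sphere}
(Theorem 3 there), in which the hypothesis $H_1,\dots,H_{k-1}\ge0$ is replaced
by
\begin{equation}\label{eq:elliptic}
 \frac{\partial\sigma_k}{\partial t_i}(\kappa_1,\dots,\kappa_n)\ge0
 \quad\text{a.e.\ on $\partial\Omega$, for } i=1,\dots,n .
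\end{equation}
It is reduced to Theorem~\ref{intro:sphere} in \cite[Remark 6.3]{SV} by a
pointwise algebraic implication, which is false in general.
Remark~\ref{rmk:elliptic} gives a counterexample to that implication and proves
the variant for $k=2$ and $k=n$. For $3\le k\le n-1$ we do not prove the
variant, and as far as we can see it is not established in \cite{SV} either.
Theorems~\ref{intro:cycle} and~\ref{intro:sphere} are not affected.

\section{Notation and background}\label{sec:background}

We write $\bullet$ for the scalar product, $E'$ for the standard volume form of
$\R^{n+1}$, and $\pi_0,\pi_1$ for the projections of $\R^{n+1}\times\R^{n+1}$
onto its factors. For approximate tangent planes, approximate differentials,
currents and the area formula we follow \cite{Federer}.

\subsection{Legendrian cycles}
Let $M$ be an $\Haus^n$-measurable, countably $\Haus^n$-rectifiable set of
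finite measure, and let $\eta$ be a measurable unit $n$-vectorfield orienting
its approximate tangent planes. Then $(\Haus^n\restrict M)\wedge\eta$ denotes
the rectifiable current $\phi\mapsto\int_M\langle\eta,\phi\rangle\,d\Haus^n$.
An integer multiplicity rectifiable $n$-current $T$ with compact support in
$\R^{n+1}\times\Sn$ is a \emph{Legendrian cycle} if $\partial T=0$ and
$T\restrict\alpha=0$, where $\alpha$ is the contact form,
$\langle\xi,\alpha(p,u)\rangle=\pi_0(\xi)\bullet u$.

\subsection{Proximal normals}
A vector $v$ is a \emph{proximal normal} of $C$ at $p\in\overline C$ if, for
some $c>0$,
\[
 v\bullet(a-p)\le c|a-p|^2\quad\text{for all $a\in\overline C$ near $p$.}
\]
For a unit vector $v$ this says that the open ball with centre $p+sv$ and
radius $s$ misses $C$ for small $s>0$, that is, $(p,v)\in\nor(C)$. If $F$ is a
$C^2$-diffeomorphism, then
\[
 v\bullet(F(a)-F(p))=DF(p)^*v\bullet(a-p)+O(|a-p|^2).
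\]
Hence $v$ is a proximal normal of $F(C)$ at $F(p)$ if and only if $DF(p)^*v$
is a proximal normal of $C$ at $p$.

\subsection{$W^{2,n}$-functions}
Let $U\subseteq\R^n$ be open and $f\in C(U)\cap W^{2,n}_{\rm loc}(U)$. We use
two classical facts.
\begin{itemize}
\item[(F1)] By Sobolev embedding, $f\in W^{1,s}_{\rm loc}(U)$ for all
$s<\infty$. Therefore $f$ is locally H\"older continuous with every exponent
less than one, and its graph over an $\Leb^n$-null set is $\Haus^n$-null
\cite{MarcusMizel}.
\item[(F2)] There are $g_1,g_2,\ldots\in C^2(\R^n)$ such that the sets
$\{f=g_i\}$ cover almost all of $U$ \cite[Theorem 13]{CZ}.
\end{itemize}
The next lemma is a form of another result of \cite{CZ}, the almost everywhere
twice differentiability of $f$.

\begin{lemma}\label{lem:CZ}
There are disjoint Borel sets $K_i\subseteq\{f=g_i\}$, covering almost all of
$U$, such that $f(z)-g_i(z)=o(|z-x|^2)$ as $z\to x$, for every $x\in K_i$.
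\end{lemma}

\begin{proof}
The first and second weak derivatives of $h=f-g_i$ vanish a.e.\ on $\{h=0\}$.
So almost every $x\in\{h=0\}$ is a density point of this set at which
$\|D^2h\|_{L^n(B_r(x))}=o(r)$. For small $r$, both $h$ and $Dh$ vanish on half
of $B_r(x)$. Poincar\'e's inequality, used twice, and the embedding
$W^{2,n}\subseteq L^\infty$ then give
$\sup_{B_r(x)}|h|\le c(n)\,r\,\|D^2h\|_{L^n(B_r(x))}=o(r^2)$.
It remains to discard null sets and overlaps.
\end{proof}

\subsection{$W^{2,n}$-domains}
\begin{definition}\label{def:domain}
A non-empty open set $\Omega\subseteq\R^{n+1}$ is a \emph{$W^{2,n}$-domain} if
$\partial\Omega$ is covered by sets $W=F(U\times I)$, called \emph{charts},
such that
\[
 \Omega\cap W=F(\{(x,t)\in U\times I:\ t<f(x)\}).
\]
Here $U\subseteq\R^n$ is an open ball, $I$ is a bounded open interval, $F$ is a
$C^2$-diffeomorphism defined near $\overline U\times\overline I$ with
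$\det DF>0$, and $f$ is a continuous $W^{2,n}$-function defined near
$\overline U$ with values in $I$.
\end{definition}

This includes the domains of \cite[Definition 5.3]{SV}, which are the images
under a $C^2$-diffeomorphism of sets that are locally subgraphs. It suffices to
shrink the cylinders used there and, if necessary, to reflect one coordinate.

The balls touching $\partial\Omega$ from outside and from inside are described
by
\[
 N^+=\nor(\Omega),\qquad
 N^-=\{(p,u):\ (p,-u)\in\nor(\R^{n+1}\setminus\Omega)\}.
\]
Both are subsets of $\partial\Omega\times\Sn$. For each $p$ there is at most
one $u$ with $(p,u)\in N^+\cap N^-$. When it exists, it is the
\emph{exterior normal} $\nu(p)$.

\section{Proximal normals of $W^{2,n}$-graphs}

In this section $U\subseteq\R^n$ is open and
$f\in C(U)\cap W^{2,n}_{\rm loc}(U)$.

\begin{definition}
We denote by $P^\pm(f)$ the set of triples
$(x,f(x),q)\in U\times\R\times\R^n$ such that, for some $c>0$,
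\[
 \pm\big[f(z)-f(x)-q\bullet(z-x)\big]\le c|z-x|^2
 \quad\text{for all $z$ near $x$.}
\]
\end{definition}

\begin{lemma}\label{lem:null}
If $Z\subseteq U$ and $\Leb^n(Z)=0$, then
$\Haus^n(\{(x,t,q)\in P^\pm(f):x\in Z\})=0$.
\end{lemma}

\begin{proof}
Since $f$ can be replaced by $-f$, we only consider $P^+(f)$. Fix an integer
$m\geq1$ and an open ball $B$ with rational centre and radius and
$\overline B\subseteq U$. Let $A$ be the set of triples $(x,f(x),q)$ with
$x\in Z\cap B$, $|q|\le m$ and
\begin{equation}\label{eq:touch}
 f(z)\le f(x)+q\bullet(z-x)+\tfrac m2|z-x|^2\quad\text{for all }z\in\overline B.
\end{equation}
These countably many sets cover the set in the statement, so it suffices to
prove $\Haus^n(A)=0$. Put $h(z)=\frac{m+1}2|z|^2-f(z)$, attach to each triple
in $A$ the label $y=(m+1)x-q$, and let $Y\subseteq\R^n$ be the set of labels.
Then \eqref{eq:touch} becomes
\begin{equation}\label{eq:strict}
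 h(z)-y\bullet z\ \ge\ h(x)-y\bullet x+\tfrac12|z-x|^2
 \quad\text{for all }z\in\overline B.
\end{equation}

\emph{The set $A$ is a Lipschitz image of $Y$.} Take two triples, with base
points $x,x'$ and labels $y,y'$. Write \eqref{eq:strict} for each of them at
the base point of the other, and add. This gives
$|x-x'|^2\le(y-y')\bullet(x-x')$. Hence
\[
 |x-x'|\le|y-y'|,\qquad |q-q'|\le(m+2)|y-y'|,
\]
and \eqref{eq:touch} gives $|f(x)-f(x')|\le m(1+\diam B)|x-x'|$.

\emph{The set $Y$ is null.} Let $V$ be open with
$Z\cap B\subseteq V\subseteq B$. Let $h_j$ be mollifications of $h$, converging
to $h$ uniformly on $\overline B$ and in $W^{2,n}(B)$. If $y\in Y$ has base
point $x$, then by \eqref{eq:strict} the minimum points of
$h_j(z)-y\bullet z$ on $\overline B$ converge to $x\in V$. Therefore
$y\in\nabla h_j(V)$ for all large $j$. By Fatou's lemma and the area formula
for smooth maps,
\[
 \Leb^n(Y)\le\liminf_{j\to\infty}\Leb^n(\nabla h_j(V))
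 \le\lim_{j\to\infty}\int_V|\det D^2h_j|\,d\Leb^n
 =\int_V|\det D^2h|\,d\Leb^n .
\]
Since $\det D^2h\in L^1(B)$ and $\Leb^n(V)$ can be arbitrarily small,
$\Leb^n(Y)=0$.
\end{proof}

\begin{lemma}\label{lem:normals}
The non-zero proximal normals of the subgraph $\{(z,t):t\le f(z)\}$ at
$(x,f(x))$ are the positive multiples of the vectors $(-q,1)$ with
$(x,f(x),q)\in P^+(f)$. Those of the epigraph are the negative multiples of
the vectors $(-q,1)$ with $(x,f(x),q)\in P^-(f)$.
\end{lemma}

\begin{proof}
By symmetry we consider the subgraph, with $x=0$ and $f(0)=0$. A vector
$(v,s)\neq0$ is a proximal normal if and only if, for some $c$,
\begin{equation}\label{eq:prox}
 v\bullet z+st\le c(|z|^2+t^2)\quad\text{for all small $(z,t)$ with }t\le f(z).
\end{equation}
The choice $z=0$ shows that $s\ge0$. If $s=0$, the choice $z=rv$, $t=f(rv)$ and
H\"older continuity with exponent $3/4$ give $r|v|^2=O(r^{3/2})$ as
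$r\downarrow0$, which is impossible. So we only need to consider
$(v,s)=(-q,1)$. The left side of \eqref{eq:prox} is then $\ell=t-q\bullet z$,
and $t^2\le2\ell^2+2|q|^2|z|^2$. For small $\ell>0$ the term $2c\ell^2$ can be
absorbed on the left. Hence \eqref{eq:prox} holds for some $c$ if and only if
$f(z)-q\bullet z\le c'|z|^2$ near $0$ for some $c'$.
\end{proof}

\section{Legendrian cycles and Minkowski formulae for $W^{2,n}$-domains}

From now on $\Omega$ is a bounded $W^{2,n}$-domain, and we fix finitely many
charts covering $\partial\Omega$. In a chart $W=F(U\times I)$ we put
$X(x)=F(x,f(x))$ and
\[
 \Psi(x,t,q)=\Big(F(x,t),\frac{w}{|w|}\Big),
 \quad\text{where } w=(DF(x,t)^{-1})^*(-q,1).
\]
The map $\Psi$ is of class $C^1$. Its derivative is bounded for $(x,t)$ near
$\overline U\times\overline I$ and $q\in\R^n$, because $q$ enters only through
the unit vector $(-q,1)/\sqrt{1+|q|^2}$. By the chain rule,
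\[
 \Phi(x)=\Psi(x,f(x),\nabla f(x))
\]
is a $W^{1,n}$-map near $\overline U$, with $\pi_0\circ\Phi=X$.

Take $g_i$ and $K_i\subseteq U$ from Lemma~\ref{lem:CZ}. On the open set
$\{x\in U:g_i(x)\in I\}$ the map $X_i(x)=F(x,g_i(x))$ parametrizes a
$C^2$-hypersurface $M_i$, and
\[
 \Phi_i(x)=\Psi(x,g_i(x),\nabla g_i(x))=\big(X_i(x),\nu_i(X_i(x))\big)
\]
is a $C^1$-embedding, where $\nu_i$ is a $C^1$ unit normal field of $M_i$.
By the locality of weak derivatives,
\begin{equation}\label{eq:locality}
 \Phi=\Phi_i\quad\text{and}\quad D\Phi=D\Phi_i\quad\text{a.e.\ on }K_i .
\end{equation}
We call the Borel sets $S_i=X(K_i)\subseteq M_i\cap\partial\Omega$ the
\emph{pieces} of the chart.

\begin{lemma}\label{lem:pieces}
In each chart the following statements hold.
\begin{enumerate}
\item If $p\in S_i$, then $\nu(p)=\nu_i(p)$, and
$\dist(a,\partial\Omega)=o(|a-p|^2)$ as $a\to p$ in $M_i$.
\item Up to $\Haus^n$-null sets, $\partial\Omega\cap W$ is the disjoint union
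of the pieces $S_i$, and each of the two sets $N^\pm\cap(W\times\Sn)$ is the
disjoint union of the sets $\Phi_i(K_i)=\{(p,\nu(p)):p\in S_i\}$.
\end{enumerate}
Moreover, $\Haus^n(\partial\Omega)\le\Haus^n(\nor(\Omega))<\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:normals} and the transformation rule for proximal normals give
\[
 N^\pm\cap(W\times\Sn)=\Psi(P^\pm(f)).
\]
If $x\in K_i$, then $f(z)-g_i(z)=o(|z-x|^2)$. This gives the distance estimate
in (1). It also shows that $P^+(f)$ and $P^-(f)$ each contain exactly one
triple above $x$, namely $(x,g_i(x),\nabla g_i(x))$. So (1) holds. The set
$Z=U\setminus\bigcup_iK_i$ is null and $\Psi$ is Lipschitz, so (2) follows from
(F1) and Lemma~\ref{lem:null}. By (2), \eqref{eq:locality} and the area formula
for the maps $\Phi_i$,
\[
 \Haus^n\big(\nor(\Omega)\cap(W\times\Sn)\big)
 =\int_U|D_1\Phi\wedge\dots\wedge D_n\Phi|\,d\Leb^n<\infty .
\]
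Finally, $\pi_0$ maps $\nor(\Omega)$ onto almost all of $\partial\Omega$.
\end{proof}

\begin{remark}\label{rmk:ae}
By (2), null sets of $U$, of $\partial\Omega\cap W$ and of
$N^\pm\cap(W\times\Sn)$ correspond to one another. Since the measures are
finite, the density theorem \cite[2.10.19(4)]{Federer} applies. It shows that
at almost every $p\in S_i$ the approximate tangent plane of $\partial\Omega$ is
$\nu(p)^\perp$, that $\ap D\nu(p)=D\nu_i(p)$, and that the approximate tangent
plane of $\nor(\Omega)$ at $(p,\nu(p))$ is the graph of $D\nu_i(p)$. In
particular $\ap D\nu(p)$ is a symmetric endomorphism of $\nu(p)^\perp$.
\end{remark}

\begin{definition}
As in \cite{SV}, the \emph{principal curvatures}
$\kappa_1\le\dots\le\kappa_n$ of $\Omega$ are the eigenvalues of $\ap D\nu$. We
put $H_0=1$ and $H_r=\sigma_r(\kappa_1,\dots,\kappa_n)$, where $\sigma_r$ is
the $r$-th elementary symmetric polynomial divided by $\binom nr$.
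\end{definition}

For almost every $p\in\partial\Omega$ we choose corresponding orthonormal
eigenvectors $\tau_1,\dots,\tau_n$ with $\det(\tau_1,\dots,\tau_n,\nu(p))=1$,
and we set
\[
 \xi_j=(\tau_j,\kappa_j\tau_j),\qquad \xi(p)=\xi_1\wedge\dots\wedge\xi_n .
\]
Thus $\xi(p)$ is the image of the unit $n$-vector orienting $\nu(p)^\perp$
under the differential of $p\mapsto(p,\nu_i(p))$. It is measurable and does not
depend on the choice of the $\tau_j$.

\begin{theorem}\label{thm:cycle}
Up to a null set, $\eta(p,\nu(p))=\xi(p)/|\xi(p)|$ is the only
$n$-vectorfield on $\nor(\Omega)$ with the pointwise properties listed in
Theorem~\ref{intro:cycle}. The current
$T=(\Haus^n\restrict\nor(\Omega))\wedge\eta$ is a Legendrian cycle, and for
every smooth $n$-form $\phi$ on $\R^{n+1}\times\R^{n+1}$
\begin{equation}\label{eq:T}
 T(\phi)=\int_{\partial\Omega}\langle\xi(p),\phi(p,\nu(p))\rangle\,d\Haus^n(p).
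\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pieces} and Remark~\ref{rmk:ae}, $\nor(\Omega)$ is a
measurable rectifiable set of finite measure, whose approximate tangent plane
is almost everywhere spanned by $\xi_1,\dots,\xi_n$. Of the two orientations
$\pm\xi/|\xi|$ only the one with the plus sign satisfies
\eqref{eq:orientation}. So $\eta$ is unique, and $T$ is a rectifiable current
supported in $\partial\Omega\times\Sn$. Since $\tau_j\bullet\nu=0$, we have
$T\restrict\alpha=0$. Formula \eqref{eq:T} is the area formula on the pieces.

It remains to prove that $T(d\omega)=0$ for every smooth $(n-1)$-form $\omega$.
By a partition of unity we may assume that $\omega$ has compact support in
$W\times\R^{n+1}$ for a chart $W$. The parametrizations $\Phi_i$ induce the
orientation $\eta$, because for $t=g_i(x)$ and $q=\nabla g_i(x)$
\[
 \det(D_1X_i,\dots,D_nX_i,w)=(\det DF)\;(-q,1)\bullet (DF)^{-1}w
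 =(\det DF)\,|w|^2>0 .
\]
Hence Lemma~\ref{lem:pieces}(2) and \eqref{eq:locality} give
\[
 T(d\omega)=\sum_i\int_{K_i}\Phi_i^\#d\omega
 =\int_U\langle D_1\Phi\wedge\dots\wedge D_n\Phi,\,d\omega\circ\Phi\rangle
 \,d\Leb^n .
\]
Let $\Phi^\epsilon$ be the mollifications of $\Phi$. The maps
$\pi_0\circ\Phi^\epsilon$ converge to $X$ uniformly on $\overline U$, and
$X(\partial U)\cap W=\varnothing$. So for small $\epsilon$ the form
$(\Phi^\epsilon)^\#\omega$ vanishes near $\partial U$, and
$\int_U(\Phi^\epsilon)^\#d\omega=0$ by Stokes' theorem. As $\epsilon\to0$, the
$n\times n$ minors of $D\Phi^\epsilon$ converge in $L^1(U)$ to those of
$D\Phi$, while $d\omega\circ\Phi^\epsilon\to d\omega\circ\Phi$ boundedly and
almost everywhere. Therefore $T(d\omega)=0$.
\end{proof}

This completes the proof of Theorem~\ref{intro:cycle}.

\begin{corollary}[Minkowski formulae]\label{cor:minkowski}
For $r=1,\dots,n$,
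\[
 \int_{\partial\Omega}H_{r-1}\,d\Haus^n
 =\int_{\partial\Omega}(p\bullet\nu(p))\,H_r(p)\,d\Haus^n(p).
\]
\end{corollary}

\begin{proof}
The integrals exist, since $|H_r|\le\prod_j(1+\kappa_j^2)^{1/2}=|\xi|$ and
$\int_{\partial\Omega}|\xi|\,d\Haus^n=\Haus^n(\nor(\Omega))$. For $t\in\R$ put
$L=\pi_0+t\pi_1$ and define an $(n-1)$-form $\omega$ by
\[
 \langle\zeta_2\wedge\dots\wedge\zeta_n,\omega(p,u)\rangle
 =\det(p,L\zeta_2,\dots,L\zeta_n,u).
\]
Differentiating in $p$ and $u$, we find that
$\langle\xi(p),d\omega(p,\nu(p))\rangle$ equals
\[
 \sum_{i=1}^n\big[\det(L\xi_1,\dots,\tau_i,\dots,L\xi_n,\nu)
 +\det(L\xi_1,\dots,p,\dots,L\xi_n,\kappa_i\tau_i)\big],
\]
where $\tau_i$ and $p$ take the place of $L\xi_i$. Since
$L\xi_j=(1+t\kappa_j)\tau_j$, this is
\[
 \sum_{i=1}^n(1-\kappa_i\,p\bullet\nu)\prod_{j\ne i}(1+t\kappa_j)
 =\sum_{r=1}^n r\binom nr\big(H_{r-1}-(p\bullet\nu)H_r\big)\,t^{r-1}.
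\]
By \eqref{eq:T} and $T(d\omega)=0$, its integral over $\partial\Omega$ vanishes
for every $t$.
\end{proof}

\section{The sphere theorem for $W^{2,n}$-domains}\label{sec:sphere}

We first prove the volume bound of Montiel and Ros in our setting. We write
$s_+=\max\{s,0\}$.

\begin{lemma}\label{lem:volume}
Every bounded $W^{2,n}$-domain $\Omega$ satisfies
\[
 \Leb^{n+1}(\Omega)\le\int_{\partial\Omega}\int_0^\infty
 \prod_{j=1}^n(1-t\kappa_j)_+\,dt\,d\Haus^n .
\]
\end{lemma}

\begin{proof}
Each $y\in\Omega$ can be written as $y=p-tu$ with $t=\dist(y,\partial\Omega)$
and $(p,u)\in N^-$. If $Z\subseteq N^-$ is $\Haus^n$-null, then $Z\times\R$ is
$\Haus^{n+1}$-null, and so is its image under the locally Lipschitz map
$(p,u,t)\mapsto p-tu$. By Lemma~\ref{lem:pieces}(2) and Remark~\ref{rmk:ae},
for almost every $y$ the point $p$ therefore lies in a piece $S_i$, with
$u=\nu_i(p)$ and $\ap D\nu(p)=D\nu_i(p)$. For $a\in M_i$,
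Lemma~\ref{lem:pieces}(1) gives
\[
 |a-y|\ge t-\dist(a,\partial\Omega)=|p-y|-o(|a-p|^2).
\]
So the Hessian at $p$ of the function $a\mapsto\frac12|a-y|^2$ on $M_i$ is
positive semidefinite. Its eigenvalues are $1-t\kappa_j(p)$.

Thus the points $p-t\nu(p)$, with $p$ in a piece, $t>0$ and
$1-t\kappa_j(p)\ge0$ for all $j$, cover almost all of $\Omega$. At such $(p,t)$
the $C^1$-map $(p,t)\mapsto p-t\nu_i(p)$ on $M_i\times\R$ has Jacobian
$\prod_j(1-t\kappa_j(p))$. We remove the overlaps between pieces of different
charts, apply the area formula on each piece, and sum.
\end{proof}

\begin{theorem}\label{thm:sphere}
Let $\Omega$ be a bounded connected $W^{2,n}$-domain, $1\le k\le n$ and
$\lambda\in\R$. If $H_k=\lambda$ and $H_1,\dots,H_{k-1}\ge0$ almost everywhere
on $\partial\Omega$, then $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Since $\Haus^n(\partial\Omega)<\infty$, the set $\Omega$ has finite perimeter.
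Wherever $\nu$ is defined, the two touching balls show that it is the
measure-theoretic exterior normal. So Corollary~\ref{cor:minkowski} and the
Gauss--Green theorem \cite[4.5.6, 4.5.11]{Federer} give
\begin{equation}\label{eq:lambda}
 \int_{\partial\Omega}H_{k-1}\,d\Haus^n=\lambda(n+1)\Leb^{n+1}(\Omega).
\end{equation}
If $1\le r<k$ and $\int H_{r-1}>0$, then $H_r$ is not almost everywhere zero by
Corollary~\ref{cor:minkowski}, so $\int H_r>0$. Starting from $H_0=1$ we obtain
$\int H_{k-1}>0$. Hence $\lambda>0$, and after a dilation $\lambda=1$.

Maclaurin's inequalities $H_1\ge H_2^{1/2}\ge\dots\ge H_k^{1/k}$ hold whenever
$H_1,\dots,H_k\ge0$. They give $H_1\ge1$ and $H_{k-1}\ge1$ almost everywhere.
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
 \prod_{j=1}^n(1-t\kappa_j)_+\le(1-tH_1)_+^n\le(1-t)_+^n
 \quad\text{for }t\ge0 .
\end{equation}
Lemma~\ref{lem:volume}, \eqref{eq:amgm} and \eqref{eq:lambda} now yield
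\[
 (n+1)\Leb^{n+1}(\Omega)\le\Haus^n(\partial\Omega)
 \le\int_{\partial\Omega}H_{k-1}\,d\Haus^n=(n+1)\Leb^{n+1}(\Omega).
\]
So at almost every point equality holds in \eqref{eq:amgm} for all $t\geq0$.
Taking $t$ small, we see that the polynomials $\prod_j(1-t\kappa_j)$ and
$(1-t)^n$ coincide, that is, $\kappa_1=\dots=\kappa_n=1$.

In a chart, \eqref{eq:locality} now shows that the $W^{1,n}$-map
$X-\pi_1\circ\Phi$ has zero derivative on the ball $U$. Hence $p-\nu(p)$ agrees
almost everywhere with a locally constant function $c$ on $\partial\Omega$, and
$|p-c(p)|=1$ everywhere by continuity. Each of the finitely many components of
$\partial\Omega$ is thus a compact topological $n$-manifold contained in a unit
sphere. By invariance of domain it is the whole sphere. Disjoint unit spheres
bound disjoint closed balls, and $\Omega$ is a bounded component of
$\R^{n+1}\setminus\partial\Omega$. So $\Omega$ is the interior of one of these
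balls.
\end{proof}

\begin{remark}\label{rmk:elliptic}
For $k=2$ and for $k=n$, the hypothesis $H_1,\dots,H_{k-1}\ge0$ in
Theorem~\ref{thm:sphere} can be replaced by \eqref{eq:elliptic}. Indeed
$\sum_i\partial\sigma_k/\partial t_i=k\sigma_{k-1}$, so \eqref{eq:elliptic}
gives $H_{k-1}\ge0$. This settles $k=2$. Let $k=n$. Then $\lambda\ge0$ by
\eqref{eq:lambda}, whose proof uses no sign condition. Every unit vector is the
outer normal of a supporting hyperplane of $\overline\Omega$, so
$\pi_1(\nor(\Omega))=\Sn$. Lemma~\ref{lem:pieces}(2) and the area formula for
the maps $\nu_i$ give
$\Haus^n(\Sn)\le\int_{\partial\Omega}|H_n|\,d\Haus^n$, whence $\lambda>0$.
Since $\kappa_i\,\partial\sigma_n/\partial t_i=\lambda$, all the $\kappa_i$ are
positive.

In general, $\sigma_k>0$ and $\partial\sigma_k/\partial t_i>0$ for all $i$ do
not imply $\sigma_1,\dots,\sigma_{k-1}\ge0$. For $n=4$ and $k=3$, at the point
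$(-5,-5,-5,2)$ one has
\[
 4\sigma_3=25,\qquad 4\nabla\sigma_3=(5,5,5,75),\qquad 4\sigma_1=-13 .
\]
So the last step of \cite[Remark 6.3]{SV} cannot be carried out pointwise. We
do not know whether \eqref{eq:elliptic} suffices for the sphere theorem when
$3\le k\le n-1$.
\end{remark}

\end{document}
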